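\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}

\newcommand{\rt}{\mathsf{RT}}
\newcommand{\hind}{\mathsf{HT}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ac}{\mathsf{AC}}
\newcommand{\fdf}{\mathrm{Fin}=\mathrm{D}\text{-}\mathrm{Fin}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\bpi}{\mathsf{BPI}}
\newcommand{\oep}{\mathsf{OEP}}
\newcommand{\op}{\mathsf{OP}}
\newcommand{\kl}{\mathsf{KL}}
\newcommand{\kw}{\mathsf{KW}}
\newcommand{\cc}{\mathsf{CC}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\fu}{FU}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hindman's theorem and weak choice, without atoms]{Hindman's theorem among the choice principles:\\ a short proof without atoms}
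\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez-Bret\'on determined which of the classical weak choice principles imply, or follow from, Hindman's finite unions theorem for arbitrary infinite sets. We give a short proof of his classification that uses three inner models of Cohen extensions, and neither atoms nor transfer theorems. The hardest separation in the original proof, the one from Form 82, needs no special model: Form 82 follows from the Kinna--Wagner principle, and so it holds in the basic Cohen model.
\end{abstract}

\maketitle

\section{Introduction}

Hindman's theorem~\cite{hindman}, in its finite unions form, says that if the finite subsets of $\omega$ are coloured with finitely many colours, then there are infinitely many pairwise disjoint ones whose nonempty finite unions all get the same colour. Under the Axiom of Choice the same is true with any infinite set in place of $\omega$. Over $\zf$ this generalization is a choice principle.

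\begin{definition}
For a family $Y$, let $\fu(Y)$ be the set of unions of nonempty finite subfamilies of $Y$. The principle $\hind$ asserts that whenever $X$ is infinite and $c:[X]^{<\omega}\to2$, there is an infinite pairwise disjoint $Y\subseteq[X]^{<\omega}$ such that $c$ is constant on $\fu(Y)$.
\end{definition}

Building on joint work with Brot and Cao~\cite{bcf}, Fern\'andez-Bret\'on~\cite{fb} proved the following classification. The principles are defined in Sec.~\ref{sec:zf}, and we assume throughout that $\zf$ is consistent.

\begin{theorem}\label{main}
Consider the principles
\[
\ac,\ \dc,\ \cc,\ \fdf,\ \bpi,\ \oep,\ \kw,\ \op,\ \kl,\ \text{Form 82},\ \rt^n\ (n\geq2),\ (\forall n)\rt^n .
\]
Over $\zf$, those that imply $\hind$ are exactly the first four, and the only one implied by $\hind$ is Form~82.
\end{theorem}

\begin{figure}[ht]
\[
\xymatrix@R=1.2pc{
 & & \ac\ar@{=>}[dl]\ar@{=>}[dr]\ar@{=>}[drr] & & \\
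 & \dc\ar@{=>}[d] & & \bpi\ar@{=>}[d] & \kw\ar@{=>}[ddl]\ar@{=>}[dddd] \\
 & \cc\ar@{=>}[d] & & \oep\ar@{=>}[d] & \\
 & {\fdf}\ar@{=>}[dl]\ar@{=>}[dr] & & \op\ar@{=>}[d] & \\
\hind\ar@{=>}[r]\ar@{=>}@/_1.2pc/[drrrr] & \hind_2(k) & \rt^2\ar@{=>}[l]\ar@{=>}[r] & \kl & \\
 & & & & \text{Form 82}
}
\]
\caption{The position of $\hind$ and of its Boolean weakening $\hind_2(k)$.}
\label{fig}
\end{figure}

The proof in~\cite{fb} works with the basic Cohen model and four permutation models, and passes from atoms to $\zf$ by the transfer theorems of Pincus~\cite{pincus}. Its longest part shows that Form 82 does not imply $\hind$, by analysing a new permutation model built from the isometries of Baire space. The proof given here is simpler in two ways.

First, that part can be dropped. A counting argument of a few lines shows that $\kw$ implies Form 82 (Proposition~\ref{kw82}), so the basic Cohen model, which is needed anyway, already separates Form 82 from $\hind$. This arrow, included in Fig.~\ref{fig}, is missing from the diagrams of~\cite{fb}, and it is an exception to the remark in~\cite[Sec.~2]{fb} that no further implications hold among the classical principles. The omission does not affect the results on $\hind$ in that paper.

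Second, the remaining separations can be made directly in $\zf$. Three models suffice, and all three are handled by one form of the forcing theorem.
\begin{center}
\begin{tabular}{c|l|l}
model & true & false\\ \hline
$M_1$ & $\bpi$, $\kw$, Form 82 & $\hind$\\
$M_2$ & $\hind$ & choice for countably many pairs\\
$M_3$ & $(\forall n)\rt^n$ & Form 82
\end{tabular}
\end{center}
Beyond textbook material and the theorems of Ramsey and Hindman on $\omega$, we quote one result: the theorem of Halpern and L\'evy~\cite{hl} that $\bpi$ holds in $M_1$. It is also quoted in~\cite{fb}, and here it serves only to show that $\bpi$ and $\oep$ do not imply $\hind$ or its Boolean weakening. In particular, the separation from Form 82 is proved in full.

Most ingredients have a history. Proposition~\ref{char} is from~\cite{bcf}, and the continuity and least support arguments for $M_1$ go back to~\cite{hl}. Proposition~\ref{kw82} extends a familiar argument about sets of reals and may well be folklore. Form 82 in $M_1$ can also be deduced from the fact that each non-well-orderable set there contains a copy of an infinite set of Cohen reals (see Palumbo~\cite[Lemma 2.6]{palumbo}). Models like $M_2$ appear in Shani's work~\cite{shani}, and the bit-flipping argument is Feferman's~\cite{feferman}. The model $M_3$ imitates the first Fraenkel model, where Blass~\cite{blass} proved Ramsey's theorem. Our proof ends as his does, and the use of large supports to control Dedekind-finite sets is the idea behind~\cite{pincus}. Further results on $\hind$ are due to Tachtsis~\cite{tachtsis}; we have not been able to consult that paper, and some of our observations may overlap with it.

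Sec.~\ref{sec:zf} contains the implications, Sec.~\ref{sec:models} the models, and Sec.~\ref{sec:main} the deduction of Theorem~\ref{main}. In Sec.~\ref{sec:boolean} the same models locate the Boolean form $\hind_2(k)$.

\section{Basic results in $\zf$}\label{sec:zf}

A set is \emph{Dedekind-infinite} if $\omega$ injects into it, and \emph{Dedekind-finite} otherwise. Every infinite well-orderable set is Dedekind-infinite. We write $\ac$, $\dc$ and $\cc$ for the axioms of choice, dependent choice and countable choice. The other principles are as follows, with form numbers from~\cite{hr}.
\begin{enumerate}
\item $\fdf$ (Form 9): all infinite sets are Dedekind-infinite.
\item $\bpi$ (Form 14): all nontrivial Boolean algebras have prime ideals.
\item $\oep$ (Form 49): all partial orders extend to linear orders.
\item $\kw$ (Form 15): each set injects into the powerset of some ordinal.
\item $\op$ (Form 30): all sets are linearly orderable.
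\item $\kl$ (Form 10): countable families of nonempty finite sets have choice functions.
\item Form 82: $\wp(X)$ is Dedekind-infinite whenever $X$ is infinite.
\item $\rt^n$: if $X$ is infinite, each $c:[X]^n\to2$ is constant on $[Y]^n$ for some infinite $Y\subseteq X$. Here $\rt^2$ is Form 17 and $(\forall n)\rt^n$ is Form 325.
\end{enumerate}
We use the textbook implications (see~\cite{jech-ac,hr})
\begin{equation}\label{classical}
\ac\Rightarrow\dc\Rightarrow\cc\Rightarrow(\fdf),\qquad
\bpi\Rightarrow\oep\Rightarrow\op\Rightarrow\kl,\qquad \kw\Rightarrow\op .
\end{equation}
The theorems of Ramsey and Hindman on $\omega$ hold in $\zf$, since for a given colouring $d$ they can be applied in the $\zfc$ model $L[d]$.

\begin{proposition}[{\cite[Theorem 3.2]{bcf}}]\label{char}
$\hind$ holds if and only if $[X]^{<\omega}$ is Dedekind-infinite for every infinite $X$. In that case $\hind$ holds for any finite number of colours.
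\end{proposition}

\begin{proof}
Assume $\hind$. Colour each nonempty $y\in[X]^{<\omega}$ by the parity of $\ell(y)=\lfloor\log_2|y|\rfloor$, and take $Y$ as in $\hind$, with $\varnothing\notin Y$. If distinct $y,z\in Y$ had $\ell(y)=\ell(z)$, then $\ell(y\cup z)=\ell(y)+1$, and $y\cup z$ would have the wrong colour. So $\ell$ is injective on $Y$, and $Y$ is countably infinite.

Conversely, let $y_0,y_1,\ldots$ be distinct finite subsets of $X$. Their union is infinite, so infinitely many of the disjoint sets $y_n\setminus\bigcup_{m<n}y_m$ are nonempty. List these as $z_0,z_1,\ldots$. Given a finite colouring $c$ of $[X]^{<\omega}$, apply Hindman's theorem to the colouring $s\mapsto c(\bigcup_{n\in s}z_n)$ of $[\omega]^{<\omega}$, and replace each $s$ in the resulting family by $\bigcup_{n\in s}z_n$.
\end{proof}

\begin{corollary}\label{arrows}
$\fdf$ implies $\hind$, and $\hind$ implies Form 82.
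\end{corollary}

\begin{proof}
$X$ injects into $[X]^{<\omega}$, which is a subset of $\wp(X)$.
\end{proof}

\begin{proposition}\label{kw82}
$\kw$ implies Form 82.
\end{proposition}

\begin{proof}
Let $X$ be infinite. By $\kw$ we may assume that $X\subseteq\wp(\alpha)$ for an ordinal $\alpha$. The sets $\{x\in X\mid\xi\in x\}$, for $\xi<\alpha$, form a well-orderable subfamily of $\wp(X)$ that separates the points of $X$. A family of $m$ sets can separate at most $2^m$ points, so this subfamily is infinite.
\end{proof}

\section{Three models of $\zf$}\label{sec:models}

\subsection{Definability and symmetry}

Let $J\in L$, and let $g:J\to2$ be generic over $L$ for the poset of finite partial functions from $J$ to $2$. A \emph{variant} of $g$ is either a function $g\circ\pi$, where $\pi\in L$ is a permutation of $J$, or a function that differs from $g$ at finitely many points. A variant is again generic and generates the same extension. Hence the forcing theorem gives:
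\begin{itemize}
\item[$(*)$] If $L[g]\vDash\varphi(g)$, where $\varphi$ has parameters in $L$, then there is a finite $q\subseteq g$ such that $L[g]\vDash\varphi(g')$ for every variant $g'\supseteq q$.
\end{itemize}

Each of our models has the form $L(B)$, the least inner model of $\zf$ with $B$ as an element, for a set $B$ defined from $g$. Given $t\in L(B)$, call a set \emph{$t$-definable} if it is definable in $L(B)$ from $t$, $B$ and ordinals. All constructible sets are $t$-definable. We use three standard facts (see~\cite[Chap.~13]{jech-st}).
\begin{itemize}
\item[(D1)] Every set in $L(B)$ is $t$-definable for some finite tuple $t$ from the transitive closure of $B$.
\item[(D2)] In $L(B)$, the $t$-definable sets form a class with a canonical enumeration by ordinals, uniformly in $t$.
\item[(D3)] If $x$ is $(t,s)$-definable and $s$ lies in a $t$-definable set $R$, then $x=F(s)$ for a $t$-definable function $F$ on $R$.
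\end{itemize}
For (D3), let $s$ vary in the definition of $x$, and use the value $\varnothing$ when nothing is defined. We shall apply $(*)$ to assertions about ``the $\xi$-th $t$-definable set of $L(B)$'', where $B$ and $t$ are read off from $g$. This description denotes the same set for every variant that yields the same $B$ and $t$.

\subsection{The basic Cohen model}

Take $J=\omega\times\omega$ and let $g_i(n)=g(i,n)$ be the $i$-th row of $g$. The reals $g_i$ are distinct, and each finite binary string is extended by infinitely many of them. Put $A=\{g_i\mid i<\omega\}$ and $M_1=L(A)$. This is the basic Cohen model (see~\cite{ks} for its equivalent presentations). A finite $E\subseteq A$ is ordered lexicographically, so its members are $E$-definable. By (D1), every set in $M_1$ is $E$-definable for some finite $E\subseteq A$.

\begin{lemma}\label{cont1}
Let $E\subseteq A$ be finite, let $Z\subseteq A$ be $E$-definable, and let $a\in Z\setminus E$. Then $a$ has a finite initial segment $u$ such that every member of $A$ extending $u$ lies in $Z$.
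\end{lemma}

\begin{proof}
Say $a=g_i$, and apply $(*)$ to ``$g_i\in Z$'' to get $q$. Take $u\subseteq g_i$ long enough to cover the part of $q$ in row $i$, and to distinguish $g_i$ from the finitely many other rows that belong to $E$ or meet $\dom q$. If $g_j\supseteq u$ and $j\neq i$, then exchanging rows $i$ and $j$ gives a variant that extends $q$ and yields the same $A$ and $E$. Hence $g_j\in Z$.
\end{proof}

\begin{theorem}\label{m1}
In $M_1$, both $\kw$ and Form 82 hold, and $\hind$ fails.
\end{theorem}

\begin{proof}
Work in $M_1$. Given $x$, take a finite $E\subseteq A$ of least size such that $x$ is $E$-definable. We claim that $E\subseteq E'$ whenever $E'\subseteq A$ is finite and $x$ is $E'$-definable. Suppose that $a\in E\setminus E'$, and write $x=F(a)$ with $F$ an $(E\setminus\{a\})$-definable function on $A$. The set $F^{-1}\{x\}$ is $((E\setminus\{a\})\cup E')$-definable and contains $a$. By Lemma~\ref{cont1}, there is a string $u$ such that $F$ has the constant value $x$ on $\{b\in A\mid u\subseteq b\}$. This makes $x$ $(E\setminus\{a\})$-definable, contradicting the choice of $E$.

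So $E=E_x$ is unique. Let $\xi_x$ be the position of $x$ among the $E_x$-definable sets. The map $x\mapsto(E_x,\xi_x)$ is injective. Code $E_x$, listed lexicographically, by a set $e_x\subseteq\omega$. Then $x\mapsto e_x\cup\{\omega+\xi_x\}$ injects any given set into the powerset of an ordinal. This proves $\kw$, and Form 82 follows by Proposition~\ref{kw82}.

Finally, any $\omega$-sequence of finite subsets of $A$ is $E$-definable for some finite $E$, and then so is each of its terms. By Lemma~\ref{cont1}, a finite $E$-definable subset of $A$ is contained in $E$. Hence the sequence has finite range. Thus $[A]^{<\omega}$ is Dedekind-finite, and $\hind$ fails by Proposition~\ref{char}.
\end{proof}

\subsection{A model of $\hind$ without choice for pairs}

Keep the same $g$, and let $A_n$ be the set of reals that differ from $g_n$ in finitely many places. By genericity the $A_n$ are pairwise disjoint. Put $B=\langle A_n\mid n<\omega\rangle$ and $M_2=L(B)$. By (D1), every set in $M_2$ is $t_n$-definable for some $n$, where $t_n=\langle g_0,\ldots,g_{n-1}\rangle$.

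\begin{theorem}\label{m2}
In $M_2$, $\hind$ holds, and there is a sequence $\langle P_n\mid n<\omega\rangle$ of disjoint two-element sets such that no infinite subfamily has a choice function.
\end{theorem}

\begin{proof}
Let $X\in M_2$ be infinite, and let $X_n$ be the set of $t_n$-definable members of $X$. These are the members definable from $B$, ordinals and finitely many reals in $\bigcup_{i<n}A_i$, so the sequence $\langle X_n\mid n<\omega\rangle$ is in $M_2$. Its union is $X$, and each $X_n$ is well-orderable in $M_2$ by (D2). If some $X_n$ is infinite, then $X$ is Dedekind-infinite. Otherwise the $X_n$ are finite, and infinitely many of them are distinct. In both cases $[X]^{<\omega}$ is Dedekind-infinite, so $\hind$ holds.

The relation of differing in an even number of places splits $A_n$ into two classes. Let $P_n$ be the set of these two classes. Suppose that a $t_m$-definable function $h$ chooses $h(n)\in P_n$ for infinitely many $n$, and fix such an $n\geq m$. Apply $(*)$ to whichever of ``$g_n\in h(n)$'' and ``$g_n\notin h(n)$'' is true, obtaining $q$. Change $g$ at one point of row $n$ outside $\dom q$. This variant extends $q$ and yields the same $B$ and $t_m$, hence the same $h$. But its $n$-th row lies in the other class, a contradiction.
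\end{proof}

\subsection{A model of Ramsey's theorem without Form 82}

Now take $J=\omega\times\omega_1^L$. The forcing is ccc, so $\omega_1^L$ remains $\omega_1$. \emph{Row $i$} is the set $\{i\}\times\omega_1$. A \emph{track} is a constructible injection $f$ of $\omega$ into a single row, and tracks are \emph{disjoint} if their ranges are. Put
\[
r_f=g\circ f,\qquad a_i=\{r_f\mid f\text{ is a track in row }i\},\qquad B=\{a_i\mid i<\omega\},\qquad M_3=L(B).
\]
By genericity the $a_i$ are pairwise disjoint, and $g$ takes both values infinitely often on each infinite constructible subset of $J$. The latter fact gives:
\begin{itemize}
\item[$(\dagger)$] Given a finite binary string $u$ and finitely many tracks, every row contains a track $h$ that is disjoint from them and satisfies $u\subseteq r_h$.
\end{itemize}
For finite $E\subseteq\omega$ and $\omega\leq\alpha<\omega_1$, put $t(E,\alpha)=g\res(E\times\alpha)$. This function is in $M_3$, because $E\times\alpha$ is covered by finitely many tracks. Every track is bounded in its row, and $a_i$ is the only member of $B$ containing any given real of $a_i$. So by (D1), every set in $M_3$ is $t(E,\alpha)$-definable for some $E$ and $\alpha$, and it stays so when $E$ or $\alpha$ is enlarged.

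\begin{lemma}\label{cont3}
Let $t=t(E,\alpha)$, and let $Z$ be a $t$-definable set of $m$-tuples.
\begin{enumerate}
\item[(a)] Suppose that $f_1,\ldots,f_m$ are pairwise disjoint tracks in rows outside $E$, and that $\langle r_{f_1},\ldots,r_{f_m}\rangle\in Z$. Then there are finite strings $u_1,\ldots,u_m$ with the following property. If $h_1,\ldots,h_m$ are pairwise disjoint tracks in rows outside $E$, each $r_{h_k}$ extends $u_k$, and $h_j,h_k$ share a row exactly when $f_j,f_k$ do, then $\langle r_{h_1},\ldots,r_{h_m}\rangle\in Z$.
\item[(b)] $Z$ contains either all or none of the $m$-tuples of distinct members of $\{a_i\mid i\notin E\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $(*)$ to ``$\langle r_{f_1},\ldots,r_{f_m}\rangle\in Z$'' to get $q$. Choose $l$ so that $f_k(n)\notin\dom q$ for all $k$ and all $n\geq l$, and let $u_k=r_{f_k}\res l$. Given the $h_k$, take a permutation $\rho\in L$ of $\omega$ that fixes $E$ pointwise and sends the row of each $f_k$ to the row of $h_k$.

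We build a permutation $\pi\in L$ of $J$ that maps each row $i$ onto row $\rho(i)$. Let $\pi$ be the identity on the rows in $E$, and let $\pi(f_k(n))=h_k(n)$. Send each of the finitely many remaining points $d\in\dom q$ to an unused point of the appropriate row at which $g$ has the value $q(d)$. Only countably many points have been used in each row outside $E$, so this partial map extends in $L$ to the desired $\pi$. The variant $g\circ\pi$ extends $q$, yields the same $B$ and $t$, and satisfies $(g\circ\pi)\circ f_k=r_{h_k}$. Now $(*)$ gives the conclusion.

(b) Suppose that $Z$ contains one such tuple $\langle a_{i_1},\ldots,a_{i_m}\rangle$, and pick tracks $f_k$ in rows $i_k$. Apply (a) to the $t$-definable set $\bigcup\{b_1\times\cdots\times b_m\mid\langle b_1,\ldots,b_m\rangle\in Z\cap B^m\}$. By $(\dagger)$, suitable $h_k$ exist in any $m$ distinct rows outside $E$. As the $a_i$ are disjoint, the corresponding tuple lies in $Z$.
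\end{proof}

\begin{theorem}\label{m3}
In $M_3$, $(\forall n)\rt^n$ holds and Form 82 fails.
\end{theorem}

\begin{proof}
Any $\omega$-sequence of subsets of $B$ in $M_3$ is $t(E,\alpha)$-definable for some $E$ and $\alpha$. By Lemma~\ref{cont3}(b), each of its terms contains all or none of the $a_i$ with $i\notin E$. So the sequence has finite range, and the infinite set $B$ witnesses the failure of Form 82.

Now let $X\in M_3$ be infinite and let $c:[X]^n\to2$ be in $M_3$. By Ramsey's theorem on $\omega$, we may assume that $X$ is Dedekind-finite in $M_3$. We shall find a definable copy of a cofinite subset of $B$ inside $X$.

By (D2), the set $X(E,\alpha)$ of $t(E,\alpha)$-definable members of $X$ is finite. In $L[g]$, an increasing $\omega_1$-sequence of finite sets is eventually constant, so $X(E)=\bigcup_{\alpha}X(E,\alpha)$ is finite too. The sets $X(E)$ cover $X$. Start with enough rows to define $X$ and $c$, and add rows one at a time until $X(E)$ grows. This gives $E$, $\alpha$, $i\notin E$ and $x\in X$ such that $X$ and $c$ are $t$-definable for $t=t(E,\alpha)$, while $x$ is $t(E\cup\{i\},\alpha)$-definable but not $t$-definable. Thus $x$ lies in the $t$-definable set $X'=X\setminus X(E,\alpha)$. Let $f$ be a track onto $\{i\}\times\alpha$. By (D3), $x=F(r_f)$ for a $t$-definable function $F$ on $\bigcup B$.

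By Lemma~\ref{cont3}(a), there is a string $u$ such that $F(r_h)\in X'$ for every track $h$ in row $i$ with $u\subseteq r_h$. Take a constructible sequence of pairwise disjoint tracks $h_0,h_1,\ldots$ in row $i$. Their ranges have a common bound below $\omega_1$, so $\langle r_{h_k}\mid k<\omega\rangle\in M_3$. By genericity, infinitely many of these reals extend $u$. Since $X$ is Dedekind-finite, we get disjoint tracks $h,h'$ in row $i$ with
\begin{equation}\label{equal}
F(r_h)=F(r_{h'})\in X'.
\end{equation}
By Lemma~\ref{cont3}(a) again, there are strings $v,v'$ such that \eqref{equal} holds for all disjoint tracks $h,h'$ in a common row $j\notin E$ with $v\subseteq r_h$ and $v'\subseteq r_{h'}$. By $(\dagger)$, any two choices of $h$ in row $j$ admit a common $h'$. Therefore $F$ is constant on the nonempty set $\{s\in a_j\mid v\subseteq s\}$. Call its value there $y(a_j)$.

The function $y:\{a_j\mid j\notin E\}\to X'$ is $t$-definable, so by Lemma~\ref{cont3}(b) it is either constant or injective. It is not constant, because no member of $X'$ is $t$-definable. Hence its range is an infinite set $Y\subseteq X$ in $M_3$, and by Lemma~\ref{cont3}(b) once more, $c$ is constant on $[Y]^n$.
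\end{proof}

\section{$\hind$ vs.\ the classical principles}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
The positive assertions follow from Corollary~\ref{arrows} and \eqref{classical}.

\emph{No other principle on the list implies $\hind$.} By Theorem~\ref{m1}, $\hind$ fails in $M_1$, whereas Form 82 and $\kw$ hold there, and hence so do $\op$ and $\kl$. By Halpern and L\'evy~\cite{hl}, $M_1$ also satisfies $\bpi$, and hence $\oep$. In $M_3$ we have $(\forall n)\rt^n$, and $\hind$ fails because Form 82 does.

\emph{$\hind$ implies no other principle on the list.} Work in $M_2$, where $\hind$ holds, and let $S=\bigcup_{m<\omega}P_m$ with the $P_m$ as in Theorem~\ref{m2}. Clearly $\kl$ fails. So does $\fdf$, since an injection $\omega\to S$ would choose from infinitely many $P_m$. By \eqref{classical}, all of $\ac$, $\dc$, $\cc$, $\bpi$, $\oep$, $\kw$ and $\op$ fail. For $n\geq2$, colour each $n$-element subset of $S$ according to whether it includes some $P_m$. An infinite subset of $S$ meets infinitely many $P_m$, so it has an $n$-element subset that includes none of them. An infinite homogeneous set therefore includes no $P_m$, and so it chooses from infinitely many of them. Hence $\rt^n$ fails.
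\end{proof}

\section{The Boolean form of $\hind$}\label{sec:boolean}

For $k\geq2$, the principle $\hind_2(k)$ of~\cite{fb} says that whenever $X$ is infinite and $c:[X]^{<\omega}\to k$, there is an infinite $Y\subseteq[X]^{<\omega}$ such that $c$ is constant on $Y\cup\{y\bigtriangleup z\mid y,z\in Y,\ y\neq z\}$. Its classification needs no further models. The two colouring arguments below are those of~\cite[Theorem 3.8]{bcf} and~\cite[Sec.~5]{fb}.

\begin{theorem}
Let $k\geq2$. Over $\zf$, each of $\hind$ and $\rt^2$ implies $\hind_2(k)$, and none of $\bpi$, $\oep$, $\kw$, $\op$, $\kl$ and Form 82 does. Moreover, $\hind_2(k)$ implies neither $\hind$ nor any principle listed in Theorem~\ref{main}.
\end{theorem}

\begin{proof}
$\hind$ implies $\hind_2(k)$ by Proposition~\ref{char}. Assume $\rt^2$, which extends to $k$ colours by merging colours and induction. Given $c$, take an infinite $H\subseteq X$ with $c$ constant on $[H]^2$, fix $x\in H$, and let $Y=\{\{x,x'\}\mid x'\in H\setminus\{x\}\}$. This proves $\hind_2(k)$. Consequently $\hind_2(k)$ holds in $M_2$ and in $M_3$. Both $\hind$ and Form 82 fail in $M_3$, and all the other listed principles fail in $M_2$.

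It remains to refute $\hind_2(2)$ in $M_1$. Colour $\{a,b\}\in[A]^2$ by the parity of the first place where $a$ and $b$ differ, and give all other finite sets the colour $0$. Let $Y\subseteq[A]^{<\omega}$ be infinite and $E$-definable, with $E\subseteq A$ finite. Pick $y\in Y$ and $a\in y\setminus E$. The set $Z=\{b\in A\mid(y\setminus\{a\})\cup\{b\}\in Y\}$ is $((E\cup y)\setminus\{a\})$-definable and contains $a$. By Lemma~\ref{cont1} and the density of $A$, there are $b,b'\in Z\setminus y$ such that $\{a,b\}$ and $\{a,b'\}$ have different colours. Each of these pairs is the symmetric difference of $y$ and another member of $Y$, so $Y$ is not as $\hind_2(2)$ requires.
\end{proof}

\end{document}
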